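# Smoothness and tail estimates of densities for SDEs with locally smooth coefficients: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Marco [*Ann. Appl. Probab.* **21** (2011) 1282–1321] showed that the solution of an SDE has a smooth density wherever the coefficients are smooth and elliptic. He also bounded this density and its derivatives in a form that yields tail estimates. We prove these results using only Itô's formula and Fourier inversion. The proof is a short induction in which each application of Itô's formula gains one power of decay for the localized characteristic function. It applies to weak solutions, recovers the explicit dependence on the coefficients, and gives the optimal power of the time variable.

## 1. Introduction

A diffusion with smooth and elliptic coefficients has a smooth density at every positive time. The usual probabilistic proof relies on Malliavin calculus and controls the coefficients on the whole space (see [14]). Many equations, such as those of square root type, are regular only on part of the state space. Local results that cover them go back to Kusuoka and Stroock [13, Section 4]. De Marco [4] obtained a version suited to tail estimates: the density near a point is bounded by the probability of visiting a neighborhood of that point, times an explicit constant.

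The purpose of this paper is to give an elementary proof of De Marco's main theorem (Theorem 2.1) and of the tail estimates that follow from it (Theorem 2.2). His applications to square root-type diffusions are not revisited.

The proof in [4], which builds on Fournier [6] and Bally [1], estimates the Fourier transform of the law multiplied by a cutoff. It compares the solution with an auxiliary diffusion between two stopping times. It then integrates by parts on Wiener space over a short time interval, whose length is optimized. This requires bounds on iterated Malliavin derivatives and on the inverse Malliavin matrix. The scheme was adapted to singular drifts in [9] and to degenerate equations in [10]. Fournier and Printems [7] avoid Malliavin calculus by comparing the solution with one Euler step. Their method and its developments [2, 3, 5, 15] are designed for rough coefficients, and a single Euler step gives only limited regularity. Smoothness can also be deduced from the forward equation, by invoking parabolic regularity theory or Hörmander's theorem [11].

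We keep the localized Fourier transform of [4] and change the way it is estimated. Let $Q(y)=\frac12|\sigma^*(y)\xi|^2$, where $\sigma$ is the diffusion coefficient. For a compactly supported function $g$, we apply Itô's formula to
$$
e^{i\langle \xi,y\rangle}\,e^{-uQ(y)}g(y),
$$
where $u$ is the time remaining. The main term of order $|\xi|^2$ cancels. What is left is a Fourier transform of the same kind, with a new test function of size $|\xi|e^{-c'u|\xi|^2}$ for some $c'>0$. Integration in $u$ therefore gains a factor $|\xi|^{-1}$, and the argument can be repeated. All the test functions are supported in the support of $g$, so the behavior of the process elsewhere plays no role.

The factor $e^{-uQ}$ is classical. It is the characteristic function of the Gaussian Euler increment in [7]. It is also the leading term in the pseudodifferential construction of heat kernels (Greiner [8], Iwasaki [12]); see [16] for related bounds on Feller processes. That construction is the closest relative of our argument, and our induction is a dual form of its recursion for the lower-order terms. Since we work against the law itself, one frequency at a time, no kernel has to be constructed, and neither a symbolic calculus nor Sobolev spaces are needed. We are not aware of an earlier proof of the theorem along these lines. The method uses ellipticity in an essential way and does not cover Hörmander's condition.

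Section 2.1 states the results and Section 2.2 recalls the two tools we use. Section 2.3 contains the induction, and Section 2.4 deduces the theorems. The Appendix, which the proofs do not use, checks that our constants are at least as good as those of [4].

## 2. Smoothness and tail estimates of local densities

### 2.1. Main results

Let $b:\mathbb R^m\to\mathbb R^m$ and $\sigma:\mathbb R^m\to\mathbb R^{m\times d}$ be measurable, and put $a=\sigma\sigma^*$. We consider the equation
$$
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad t\in[0,T]. \tag{2.1}
$$
Write $B_R(y)$ for the open ball with center $y$ and radius $R$. Given $y_0\in\mathbb R^m$ and $0<R\le1$, our hypotheses are:

- **(H1)** $b$ and $\sigma$ are smooth on $B_{5R}(y_0)$, and their derivatives of each order $k\ge0$ are bounded there.
- **(H2)** $a\ge cI_m$ on $B_{3R}(y_0)$, for some $0<c<1$.
- **(H3)** $X$ is a continuous solution of (2.1), strong or weak.

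For $\alpha\in\{1,\dots,m\}^k$ we write $\partial_\alpha=\partial_{\alpha_1}\cdots\partial_{\alpha_k}$ and $|\alpha|=k$. The case $k=0$ stands for the function itself. As in [4], set
$$
P_t(y_0)=\mathbb P\big(\inf\{|X_s-y_0| : s\in[(t-1)\vee t/2,\ t]\}\le 3R\big).
$$

**Theorem 2.1.** *Under (H1)–(H3), for every $0<t\le T$ the law of $X_t$ has a $C^\infty$ density $p_t$ on $B_R(y_0)$. For $|\alpha|=k\ge0$ and $y\in B_R(y_0)$,*
$$
|\partial_\alpha p_t(y)|\le \Gamma_k\big(1+t^{-(m+k)/2}\big)P_t(y_0), \tag{2.2}
$$
*where $\Gamma_k$ depends only on $k,m,d,R,c$ and the bounds in (H1).*

Theorem 2.1 of [4] is this statement for strong solutions, with the larger exponent $m(2k+3)/2$ in place of $(m+k)/2$. Brownian motion started at $y_0$ shows that $(m+k)/2$ cannot be lowered. An explicit form of the constant is given in Theorem 2.3.

The tail estimates require hypotheses outside a ball:

- **(H1′)** For some $\eta\ge0$, the functions $b$ and $\sigma$ are smooth, and $a$ is positive definite, on $\{|y|>\eta\}$.
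- **(H4)** There are $q,\bar q>0$, $0<\kappa_0<1$ and $\kappa_1,\kappa_2,\ldots>0$ such that, for $|y|>\eta$ and $|\alpha|=k\ge1$,
$$
|\partial_\alpha b(y)|+|\partial_\alpha\sigma(y)|\le\kappa_k(1+|y|^q),\qquad a(y)\ge\kappa_0|y|^{-\bar q}I_m .
$$

**Theorem 2.2.** *Assume (H1′) and (H3), and let $0<t\le T$.*

*(a) The law of $X_t$ has a $C^\infty$ density $p_t$ on $\{|y|>\eta\}$.*

*(b) If (H4) also holds and $|y_0|>\eta+5$, then (2.2) holds with $R=1$ and*
$$
\Gamma_k=C|y_0|^{\theta_k},\qquad \theta_k=(2q+\bar q+2)(m+k+1)(m+k+3).
$$

*(c) Under the same hypotheses, for $\nu>0$, $|\alpha|=k\ge0$ and $|y|>\eta+5$,*
$$
|\partial_\alpha p_t(y)|\le C\big(1+t^{-(m+k)/2}\big)|y|^{-\nu}\sup_{s\le t}\mathbb E|X_s|^{\nu+\theta_k}.
$$
*In particular, if $\sup_{s\le t}|X_s|$ has moments of all orders, then $p_t$ and its derivatives decay faster than any power of $|y|$.*

*The constants $C$ depend only on $k,m,d,\eta$, the constants in (H4), the maximum of $|b|+|\sigma|$ on $\{|y|=\eta+1\}$ and, in (c), on $\nu$.*

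**Notation.** For a scalar, vector or matrix function $f$ on an open set $O$, we denote by $\|f\|_{n,O}$ the supremum over $O$ of the moduli of all derivatives of order $0,\dots,n$ of its entries. We put $U=B_1(0)$ and $\|f\|_n=\|f\|_{n,U}$. Functions in $C_c^\infty(U)$ are complex valued and extended by zero outside $U$. A constant $C_n$ depends only on $n$ and $m$, and may change from line to line.

### 2.2. Itô's formula and Fourier inversion

In this section and the next, $(Y_s)_{0\le s\le1}$ is a continuous solution, with arbitrary initial law, of
$$
dY_s=\beta(Y_s)\,ds+\Sigma(Y_s)\,dW_s .
$$
We assume that $\beta$ and $A=\Sigma\Sigma^*$ are smooth on $U$ with bounded derivatives of each order, and that $A\ge cI_m$ on $U$, with $0<c<1$. Outside $U$ the coefficients are only measurable. Put
$$
L=\frac12\sum_{j,l}A_{jl}\,\partial_j\partial_l+\sum_j\beta_j\,\partial_j .
$$

Let $f$ be smooth on $[0,s]\times\mathbb R^m$, and suppose that all the functions $f(v,\cdot)$ are supported in one compact subset of $U$. Then $\Sigma^*\nabla f$ and $(\partial_v+L)f$ are bounded. The stochastic integral in Itô's formula is thus a martingale, and
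$$
\mathbb E f(s,Y_s)-\mathbb E f(0,Y_0)=\int_0^s\mathbb E\big[(\partial_v+L)f(v,Y_v)\big]\,dv. \tag{2.3}
$$

The second tool is the inversion theorem. Let $\mu$ be a finite measure on $\mathbb R^m$ such that $|\xi|^k\widehat\mu(\xi)$ is integrable for every $k\ge0$. Then $\mu$ has a $C^\infty$ density $\rho$, and
$$
\sup|\partial_\alpha\rho|\le(2\pi)^{-m}\int_{\mathbb R^m}|\xi|^{|\alpha|}\,|\widehat\mu(\xi)|\,d\xi. \tag{2.4}
$$

### 2.3. Explicit bounds on the localized characteristic function

For $\xi\in\mathbb R^m$ and $g\in C_c^\infty(U)$, define
$$
F_s(g)=\mathbb E\big[e^{i\langle\xi,Y_s\rangle}g(Y_s)\big],\qquad \Pi=\sup_{0\le s\le1}\mathbb P(Y_s\in U).
$$

**Proposition 2.1.** *Let $n\ge0$, and let $K\ge1$ be an upper bound for $\|A\|_{2n}$ and $\|\beta\|_{2n}$. For all $|\xi|\ge1$, $s\in[0,1]$ and $g\in C_c^\infty(U)$,*
$$
s^n|F_s(g)|\le C_n\,\Pi\,(K/c)^{n(n+2)}\,|\xi|^{-n}\,\|g\|_{2n}. \tag{2.5}
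$$

*Proof.* For $n=0$ the claim is the obvious bound $|F_s(g)|\le\Pi\|g\|_0$. Let $n\ge1$ and assume the claim for $n-1$.

*Step 1 (Itô's formula).* Put $Q(y)=\frac12\langle A(y)\xi,\xi\rangle$. For $h\in C_c^\infty(U)$, the product rule gives
$$
L\big(e^{i\langle\xi,\cdot\rangle}h\big)=e^{i\langle\xi,\cdot\rangle}(-Qh+Dh),\qquad\text{where}\quad Dh=Lh+i\langle\xi,\ \beta h+A\nabla h\rangle .
$$
Let $g_u=e^{-uQ}g$ for $u\ge0$. Both $g_u$ and $Dg_u$ belong to $C_c^\infty(U)$. We apply (2.3) to
$$
f(v,y)=v^n\,e^{i\langle\xi,y\rangle}\,g_{s-v}(y),
$$
which vanishes at $v=0$. Since $\partial_vg_{s-v}=Qg_{s-v}$, the two terms $\pm Qg_{s-v}$ cancel in $(\partial_v+L)f$. We obtain
$$
s^nF_s(g)=\int_0^s v^{n-1}F_v\big(n\,g_{s-v}+v\,Dg_{s-v}\big)\,dv. \tag{2.6}
$$

*Step 2 (the new test function).* On $U$ we have $Q\ge c|\xi|^2/2$, and also $\|Q\|_{2n}\le mK|\xi|^2$. A derivative of $e^{-uQ}$ of order at most $2n$ is $e^{-uQ}$ times a sum of at most $C_n$ products, each of at most $2n$ derivatives of $-uQ$. Hence
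$$
\|e^{-uQ}\|_{2n}\le C_n(1+Ku|\xi|^2)^{2n}e^{-cu|\xi|^2/2}\le C_n(K/c)^{2n}e^{-cu|\xi|^2/4}.
$$
For the last inequality, write $w=cu|\xi|^2$. Then $1+Ku|\xi|^2\le(K/c)(1+w)$, and $(1+w)^{2n}e^{-w/4}\le C_n$.

The operator $D$ has order two and its coefficients are affine in $\xi$. As $|\xi|\ge1$, Leibniz's rule gives, for $0\le v\le1$,
$$
\|n\,g_u+v\,Dg_u\|_{2n-2}\le C_nK|\xi|\,\|g_u\|_{2n}\le C_nK|\xi|\,(K/c)^{2n}e^{-cu|\xi|^2/4}\|g\|_{2n}. \tag{2.7}
$$

*Step 3 (induction).* Apply the claim for $n-1$ to the integrand of (2.6), and then use (2.7):
$$
s^n|F_s(g)|\le C_n\,\Pi\,(K/c)^{n^2-1}|\xi|^{1-n}\cdot K|\xi|\,(K/c)^{2n}\|g\|_{2n}\int_0^\infty e^{-cu|\xi|^2/4}\,du .
$$
The integral equals $4/(c|\xi|^2)$, and (2.5) follows. ∎

### 2.4. Proofs of Theorems 2.1 and 2.2

Both theorems are consequences of the following more precise statement.

**Theorem 2.3.** *Under (H1)–(H3), for every $0<t\le T$ the law of $X_t$ has a $C^\infty$ density $p_t$ on $B_R(y_0)$. Given $k\ge0$, set*
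$$
r=R\wedge\sqrt{t/2},\qquad N=m+k+1,\qquad K=1+\|a\|_{2N,B_{2R}(y_0)}+r\,\|b\|_{2N,B_{2R}(y_0)} .
$$
*Then, for $|\alpha|=k$ and $z\in B_R(y_0)$,*
$$
|\partial_\alpha p_t(z)|\le C_k\,r^{-m-k}\,(K/c)^{N(N+2)}\sup_{t-r^2\le s\le t}\mathbb P(|X_s-z|<r). \tag{2.8}
$$

*Proof. Step 1 (scaling).* Fix $z\in B_R(y_0)$ and put
$$
Y_s=\frac{X_{t-r^2+r^2s}-z}{r},\qquad 0\le s\le1 .
$$
This process is driven by the Brownian motion $(W_{t-r^2+r^2s}-W_{t-r^2})/r$, with coefficients
$$
\beta(y)=r\,b(z+ry),\qquad \Sigma(y)=\sigma(z+ry).
$$
Since $r\le1$ and $z+rU\subset B_{2R}(y_0)$, the assumptions of Section 2.2 hold, and $K$ bounds $\|A\|_{2N}$ and $\|\beta\|_{2N}$. The number $\Pi$ is the supremum in (2.8).

*Step 2 (inversion).* Choose $\phi\in C_c^\infty(U)$, depending only on $m$, with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}(0)$. The measure $\mu(dy)=\phi(y)\,\mathbb P(Y_1\in dy)$ has Fourier transform $F_1(\phi)$. We bound it by $\Pi$ for $|\xi|<1$, and by (2.5) with $n=N$ for $|\xi|\ge1$. As $k-N=-m-1$, this gives
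$$
\int_{\mathbb R^m}|\xi|^k|\widehat\mu(\xi)|\,d\xi\le C_k\,\Pi\,(K/c)^{N(N+2)} .
$$
Such a bound holds for every $k$, so $\mu$ has a smooth density $\rho$. Therefore $y\mapsto r^{-m}\rho((y-z)/r)$ is a smooth density of $X_t$ on $B_{r/2}(z)$, and (2.4) gives (2.8). Continuous densities agree where their domains overlap, so these functions define a single smooth density on $B_R(y_0)$. ∎

*Proof of Theorem 2.1.* We have $r^2\le1\wedge t/2$ and $B_r(z)\subset B_{2R}(y_0)$, so the supremum in (2.8) is at most $P_t(y_0)$. Moreover,
$$
r^{-m-k}\le(2/R)^{m+k}\big(1+t^{-(m+k)/2}\big). \tag{2.9}
$$
Since $r\le1$, the constant $K$ is bounded independently of $t$. This proves (2.2). ∎

*Proof of Theorem 2.2.* (a) Every $y_0$ with $|y_0|>\eta$ satisfies (H1) and (H2) for $R$ small enough. The densities given by Theorem 2.1 agree on overlaps.

(b) Integrating the first derivatives along rays from the sphere $\{|y|=\eta+1\}$ gives $|b(y)|+|\sigma(y)|\le C|y|^{q+1}$ for $|y|\ge\eta+1$. For $|y_0|>\eta+5$, Theorem 2.3 therefore applies with
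$$
R=1,\qquad c=\kappa_0(2|y_0|)^{-\bar q},\qquad K\le C|y_0|^{2q+2}.
$$
Thus $(K/c)^{N(N+2)}\le C|y_0|^{\theta_k}$, and we conclude as in the proof of Theorem 2.1.

(c) Use (2.8) and (2.9) with $y_0=z=y$ and the constants from (b). By Markov's inequality,
$$
\mathbb P(|X_s-y|<r)\le\mathbb P(|X_s|>|y|/2)\le(2/|y|)^{\nu+\theta_k}\,\mathbb E|X_s|^{\nu+\theta_k},
$$
which gives the stated bound. ∎

## Appendix: Comparison of the constants

Theorems 2.4 and 2.5 of [4] make the constants in its main results explicit. We check that these versions are also recovered. Fix $k\ge0$, and put $M=m(2k+3)$ and $N=m+k+1$. Then
$$
M+1-2N=(m-1)(2k+1)\ge0 .
$$
Hence $2N\le M+1$, $\ m+k\le M$ and $N(N+2)\le M(M+3)$.

**The local constant.** The bound of [4] for derivatives of order $k$ is
$$
P_t(y_0)\big(1+t^{-M/2}\big)\Lambda_{2k+3}(t\wedge1,y_0).
$$
(In Theorem 2.4 of [4] the time factor for derivatives is printed as $1+t^{-3m/2}$. This is a misprint, as it fails for Brownian motion when $k>2m$. We use the factor from Theorem 2.1 of [4].)

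Let $|f|_j$ be one plus the sum of the sup norms on $B_{5R}(y_0)$ of the derivatives of $f$ of order at most $j$, and put
$$
S=|\sigma|_M\big((t\wedge1)^{1/2}|b|_{M+1}+|\sigma|_{M+1}\big)\ge1 .
$$
Up to a factor depending only on $k,m,d$, the definition in [4] shows that $\Lambda_{2k+3}(t\wedge1,y_0)$ is at least
$$
R^{-M}\,c^{-(m+1)M(M+3)}\,S^{(M+2)^2}\ \ge\ R^{-M}(S/c)^{M(M+3)} .
$$
Since $2N\le M+1$ and $r\le(t\wedge1)^{1/2}$, Leibniz's rule gives $K\le C_{k,m,d}\,S$. By (2.9), the right-hand side of (2.8) is then at most the bound of [4], up to a factor depending only on $k,m,d$.

**The tail exponent.** The exponent in [4] that corresponds to $\theta_k$ is
$$
q'_{2k+3}(q)=(\bar q+4)(m+1)M(M+3)+2qm\big(3m(M+4)^2+(M+2)^2\big).
$$
It is at least $(2q+\bar q+4)M(M+3)$, and hence larger than $\theta_k$.

The values of $b$ and $\sigma$ on a sphere enter our constants only because (H4) does not bound the undifferentiated coefficients. If the growth bound in (H4) is also assumed at order zero, as it is in the proof in [4], this dependence disappears.
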